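\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newtheorem{Theorem}[para]{Theorem}
\newtheorem{Lemma}[para]{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}

\title{The braiding of twisted K\"ahler forms as a module structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Karoubi and Su\'arez-\'Alvarez \cite{KS} attach to a commutative algebra $A$
with an endomorphism $\alpha$ a differential graded algebra
$\Om=\Om^\bullet_\alpha A$ in which
\[
  da\,b=\alpha(b)\,da .
\]
Their theorem is that $\Om$ carries exactly one functorial braiding extending
the flip of $A\ot A$. Braided algebras of this kind come from Karoubi's work
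on homotopy types \cite{K1,K2}, and the forms of degree one reappear in the
twisted calculus of Le~Stum and Quir\'os \cite{LQ}. The proof in \cite{KS},
the only one known to us, defines the braiding by a formula involving a
homotopy operator on $\Om$, establishes a list of identities for that
operator, and checks the axioms by expansion. This note proves the theorem,
over any commutative ground ring, without those computations.

We regard a braiding as a right action of $\Om$ on $\Om\ot\Om$. By the Leibniz
rule such an action is determined by the action of $A$, which here is simply
\[
  (\psi\ot\w)*b=\psi\,\alpha^{\deg\w}(b)\ot\w .
\]
Existence comes down to checking the one relation $da\,b=\alpha(b)\,da$ on
this module. All the axioms, the Yang--Baxter equation included, then follow
formally. Uniqueness comes down to the fact that a linear endomorphism of an
ideal vanishes if it kills a non-zero-divisor. This second argument does not
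use the Yang--Baxter equation, and it supplies a step missing from the arXiv
version of \cite{KS}; see \ref{gap}.

Several of the devices are borrowed. The reduction of uniqueness to the
elements $da\ot b$, and the use of a polynomial test algebra, are from
\cite{KS}. \v Cap, Schichl and Van\v zura \cite{CSV} use the universal
property of noncommutative forms to extend twisting maps, and Jara, L\'opez
Pe\~na, Panaite and Van Oystaeyen \cite{JLPV} deduce the braid relation for
such extensions from degree zero. Their extension of the flip is the usual
graded flip, so it does not give the braiding considered here. Deriving the
Yang--Baxter equation from naturality in one variable is the standard argument
for the centre of a monoidal category \cite{JS}. The only result we use
without proof is the universal property recalled in \ref{forms}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
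\section{Definitions and statement of the theorem}

\para Fix a commutative ring $k$. Algebras are associative unital
$k$-algebras, maps are $k$-linear, and $\ot=\ot_k$. Complexes are cochain
complexes in degrees $\geq0$, chain maps have degree $0$, and $|v|$ is the
degree of a homogeneous element $v$. Tensor products have the differential
$d(v\ot w)=dv\ot w+(-1)^{|v|}v\ot dw$. We abbreviate ``differential graded''
to ``dg''.

\para\label{forms} The dg algebra $\Om^\bullet A$ of universal forms on an
algebra $A$ has $A$ in degree $0$ and is generated by $A$ and $dA$. For every
dg algebra $E$, each algebra map $A\to E^0$ extends uniquely to a map of dg
algebras $\Om^\bullet A\to E$; see \cite[\S1]{CQ}.

Suppose that $A$ is commutative and that $\alpha$ is an algebra endomorphism
of $A$. Put $\bar b=\alpha(b)$ and $b^{(n)}=\alpha^n(b)$. The dg algebra
$\Om=\Om^\bullet_\alpha A$ of \emph{twisted K\"ahler forms} is the quotient of
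$\Om^\bullet A$ by the differential ideal generated by all $da\,b-\bar b\,da$
with $a,b\in A$. Thus $\Om^0=A$, and an algebra map $A\to E^0$ extends to
$\Om$ as soon as it respects these relations. A \emph{morphism of pairs}
$(A,\alpha)\to(A',\alpha')$ is an algebra map $f$ with $f\alpha=\alpha'f$. It
induces a map of twisted forms, again written $f$.

Iterating the defining relation, and comparing $d(ab)$ with $d(ba)$, we get
\begin{equation}\label{rel}
  \w\,b=b^{(|\w|)}\w,\qquad (a-\bar a)\,db=(b-\bar b)\,da
  \qquad(a,b\in A,\ \w\in\Om).
\end{equation}

\para Let $\mu$ be the product of $\Om$. As in \cite{KS}, a \emph{braiding} of
the dg algebra $\Om$ is a chain map $R:\Om\ot\Om\to\Om\ot\Om$, not required to
be invertible, which satisfies
\begin{gather}
  R(1\ot\w)=\w\ot1,\qquad R(\w\ot1)=1\ot\w,\label{unit}\\
  (R\ot1)(1\ot R)(R\ot1)=(1\ot R)(R\ot1)(1\ot R),\label{yb}\\
  R(1\ot\mu)=(\mu\ot1)(1\ot R)(R\ot1),\label{right}\\
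  R(\mu\ot1)=(1\ot\mu)(R\ot1)(1\ot R),\label{left}\\
  \mu R=\mu.\label{comm}
\end{gather}
A family of braidings, one for each pair $(A,\alpha)$, is \emph{functorial} if
$(f\ot f)R=R(f\ot f)$ for every morphism of pairs $f$.

\begin{Theorem}[Karoubi and Su\'arez-\'Alvarez]\label{main}
The dg algebras $\Om^\bullet_\alpha A$ admit one and only one functorial
family of braidings such that $R(a\ot b)=b\ot a$ for all $a,b\in A$.
\end{Theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness}

\para\label{principle} A \emph{dg module} will be a complex $M$ with a right
$\Om$-module structure for which $M\ot\Om\to M$ is a chain map. In a dg module
the Leibniz rule gives
\[
  m\cdot db=(-1)^{|m|}\bigl(d(m\cdot b)-(dm)\cdot b\bigr)\qquad(b\in A).
\]
Since $A$ and $dA$ generate $\Om$, \emph{an $A$-linear chain map between dg
modules is $\Om$-linear}. Applied to the identity map, this shows that a dg
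module structure on a given complex is determined by the action of $A$.

\para\label{reduction} Let $R$ be a family as in the theorem. Let $\Om$ act on
the left of $\Om\ot\Om$ through the first factor, and put
\[
  (\psi\ot\w)*\phi=\psi\,R(\w\ot\phi).
\]
This operation is the chain map $(\mu\ot1)(1\ot R)$. It is unital by
\eqref{unit} and associative by \eqref{right}, so it makes $\Om\ot\Om$ a dg
module. As $R(\w\ot\phi)=(1\ot\w)*\phi$, it follows from \ref{principle} that
$R$ is determined by the values $R(\w\ot b)$ with $b\in A$. It is therefore
enough to prove that
\begin{equation}\label{goal}
  R(\w\ot b)=b^{(|\w|)}\ot\w\qquad\text{for all } b\in A.
\end{equation}
This holds for $\w\in A$, and by \eqref{left} it passes from two homogeneous
forms to their product. Only the case $\w=da$ remains.

\para Let $L=k[x_0,x_1,x_2,\dots]$, with the endomorphism
\[
  \bar x_0=0,\qquad \bar x_i=x_{i+2}\quad(i\geq1).
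\]
Given $a,b\in A$, there is a morphism of pairs $L\to A$ sending $x_0,x_1,x_2$
to $0,a,b$. By functoriality, it suffices to prove \eqref{goal} for $1$-forms
on $L$. Until the end of \ref{end} we take $A=L$, and we write $z=x_0$. Note
that $\Om^1z=0$ by \eqref{rel}.

\begin{Lemma}\label{ideal}
There is an injective left $L$-linear map $I:\Om^1\to L$ with
$I(da)=a-\bar a$.
\end{Lemma}

\begin{proof}
Make $L\oplus L\varepsilon$ a dg algebra by $|\varepsilon|=1$,
$\varepsilon^2=0$, $\varepsilon b=\bar b\varepsilon$ and
$da=(a-\bar a)\varepsilon$. By \ref{forms} it receives a map from $\Om$
extending the identity of $L$; in degree one this map is
$\w\mapsto I(\w)\varepsilon$.

Injectivity is the usual description of the syzygies between variables. Put
$t_i=x_i-\bar x_i$, so that $L$ is also the polynomial algebra on
$x_1,x_2,t_0,t_1,\dots$. The forms $p\,dx_i$, with $p$ a monomial in these new
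variables, span $\Om^1$ over $k$, and $I(p\,dx_i)$ is the monomial $pt_i$.
Since $t_j\,dx_i=t_i\,dx_j$ by \eqref{rel}, two such forms with the same image
are equal. Thus $I$ maps a spanning set injectively into a basis.
\end{proof}

\para\label{linear} Let $N=L\ot\Om^1$. It is a module over the polynomial ring
$P=L\ot L$, by left multiplication in each factor. Fix $c\in L$. For
$\w\in\Om^1$, axiom \eqref{left} evaluated on $\w\ot z\ot c$ gives
\[
  0=R(\w z\ot c)=(1\ot\mu)\bigl(R(\w\ot c)\ot z\bigr).
\]
Now $R(\w\ot c)$ lies in $N\oplus(\Om^1\ot L)$. Right multiplication of the
second factor by $z$ kills $N$ and is injective on $\Om^1\ot L$, so
$R(\w\ot c)\in N$. Since $R$ is the flip in degree zero, \eqref{left}
evaluated on $b\ot\w\ot c$ now reads $R(b\w\ot c)=(1\ot b)R(\w\ot c)$. Hence
\[
  D:N\to N,\qquad D(n)=n*c-\bar c\,n,
\]
is well defined and $P$-linear. As $D(1\ot\w)=R(\w\ot c)-\bar c\ot\w$, we have
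to show that $D=0$.

\para\label{kernel} The chain map $R$ fixes $z\ot z$, so it fixes
$dz\ot z+z\ot dz$. We may therefore put
\[
  u=R(z\ot dz)-dz\ot z=z\ot dz-R(dz\ot z).
\]
The second expression shows that $u\in N$ and, by \eqref{comm}, that
$\mu(u)=z\,dz$. The first shows that $D(u)=0$, because
\begin{align*}
  R(z\ot dz)*c&=(1\ot z)*(\bar c\,dz)=(\bar c\ot z)*dz=\bar c\,R(z\ot dz),\\
  (dz\ot z)*c&=dz\,c\ot z=\bar c\,(dz\ot z).
\end{align*}

\para\label{end} Since $L$ is free over $k$, Lemma \ref{ideal} lets us
identify $N$ with an ideal of $P$ by means of $1\ot I$. Then
\[
  u\,D(n)=D(un)=n\,D(u)=0\qquad(n\in N).
\]
The multiplication $P\to L$ sends $u$ to $I(z\,dz)=z^2$. So the polynomial $u$
takes the value $1$ at the point where all the variables equal $1$. Expanded
about that point it has constant term $1$, and comparing terms of lowest
degree shows that it is not a zero divisor. Hence $D=0$, and uniqueness is
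proved.

\para\label{gap} \textbf{Remark.} The uniqueness proof in the arXiv version of
\cite{KS} shows that the generic difference $w=R(da\ot b)-\bar b\ot da$
satisfies $(1\ot\mu)(w\ot y)=(1\ot\mu)(R\ot1)(\bar y\ot w)$ for a new variable
$y$, and infers that $w=0$. By \eqref{rel}, however, every element of
$A\ot\Om^1$ satisfies this identity. It thus controls only the component of
$w$ in $\Om^1\ot A$. The first step of \ref{linear} is a variant of that
argument, and \ref{kernel}--\ref{end} dispose of the other component.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence}

\para Let $(A,\alpha)$ be arbitrary again. Formula \eqref{goal} dictates how
$A$ must act on $\Om\ot\Om$. We extend this action to $\Om$, allowing any
complex as the second factor.

\begin{Lemma}\label{module}
For each complex $V$, the complex $T(V)=\Om\ot V$ has a dg module structure
such that, for $\psi\in\Om$, $v\in V^n$ and $a\in A$,
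\begin{align}
  (\psi\ot v)*a&=\psi\,a^{(n)}\ot v,\label{act0}\\
  (\psi\ot v)*da&=(-1)^n\bigl(\psi\,da^{(n)}\ot v
       +\psi\,(a^{(n)}-a^{(n+1)})\ot dv\bigr).\label{act1}
\end{align}
\end{Lemma}

\begin{proof}
Let $E$ be the dg algebra of graded endomorphisms of $T(V)$ of non-negative
degree, written on the right of their arguments. Its differential is given by
$m(\partial e)=(-1)^{|m|}\bigl(d(me)-(dm)e\bigr)$, so a dg module structure on
$T(V)$ is the same as a map of dg algebras $\Om\to E$.

Formula \eqref{act0} defines an algebra map $\rho:A\to E^0$. For $m=\psi\ot v$
the terms containing $d\psi$ cancel in $m\,\partial\rho(a)$, and what is left
is the right side of \eqref{act1}. Applying $\rho(b)$ to it gives
\[
  (-1)^n\bigl(\psi\,da^{(n)}\,b^{(n)}\ot v
       +\psi\,(a^{(n)}-a^{(n+1)})\,b^{(n+1)}\ot dv\bigr).
\]
In both terms the effect is to replace $\psi$ by $\psi\,b^{(n+1)}$, which is
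what $\rho(\bar b)$ does to $m$. Thus
$\partial\rho(a)\,\rho(b)=\rho(\bar b)\,\partial\rho(a)$, and $\rho$ extends
to $\Om$ by \ref{forms}.
\end{proof}

\para\label{def} Define
\[
  R:\Om\ot\Om\to T(\Om),\qquad R(\w\ot\phi)=(1\ot\w)*\phi .
\]
This is a chain map because the action is one. Formulas \eqref{act0} and
\eqref{act1} describe the action of generators of $\Om$. They show that $R$ is
functorial, that it is the flip in degree zero, and that $*$ commutes with
left multiplication on the first factor. The last property says that the
action on $T(\Om)$ is the map $(\mu\ot1)(1\ot R)$. So the associativity law
$R(\w\ot\phi\psi)=R(\w\ot\phi)*\psi$ is axiom \eqref{right}.

\para The chain maps $\Om\to T(\Om)$, $\phi\mapsto\phi\ot1$, and
$\mu:T(\Om)\to\Om$ are $A$-linear, the second by \eqref{rel}. By
\ref{principle} they are $\Om$-linear, whence
\[
  R(1\ot\phi)=(1\ot1)*\phi=\phi\ot1,\qquad
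  \mu R(\w\ot\phi)=\mu(1\ot\w)\,\phi=\w\phi .
\]
Together with $(1\ot\w)*1=1\ot\w$, this gives \eqref{unit} and \eqref{comm}.

\para There remain \eqref{yb} and \eqref{left}. Both concern the chain map
\[
  C=(R\ot1)(1\ot R):(\Om\ot\Om)\ot\Om\longrightarrow T(\Om\ot\Om),
\]
whose source is a dg module by multiplication on the last factor. For
$i=1,2,3$, let the \emph{$i$th action} of $b\in A$ on $\Om^{\ot3}$ multiply
the $i$th factor on the right by $b^{(n)}$, where $n$ is the total degree of
the later factors. Since $R(\w\ot\phi b)=R(\w\ot\phi)*b$, the map $1\ot R$
carries the third action to the second, and $R\ot1$ carries the second to the
first. Thus $C$ is $A$-linear, and so $\Om$-linear by \ref{principle}. As
$C(v\ot1)=1\ot v$, we obtain
\[
  C(v\ot\phi)=(1\ot v)*\phi\qquad(v\in\Om\ot\Om).
\]

For any chain map $g:V\to W$, the chain map $1\ot g:T(V)\to T(W)$ is
$A$-linear by \eqref{act0}, so it too is $\Om$-linear. Taking $g=\mu$ and then
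$g=R$ yields
\begin{align*}
  (1\ot\mu)\,C(v\ot\phi)&=(1\ot\mu v)*\phi=R(\mu v\ot\phi),\\
  (1\ot R)\,C(v\ot\phi)&=(1\ot Rv)*\phi=C(Rv\ot\phi).
\end{align*}
The first line is \eqref{left} and the second is \eqref{yb}. This completes
the proof of Theorem \ref{main}.\qed

\para \textbf{The closed formula.} The proof did not need the explicit
expression for $R$ found in \cite{KS}, but it can be read off. Let $|\w|=n$
and $\phi=b_0\,db_1\cdots db_m$, and put $a_i=b_i^{(n)}$. When the factors of
$\phi$ act in turn on $1\ot\w$, the second term of \eqref{act1} can be chosen
at most once, because $d^2\w=0$. Therefore
\begin{multline*}
  (-1)^{nm}R(\w\ot\phi)=a_0\,da_1\cdots da_m\ot\w\\
  +\sum_{i=1}^m(-1)^{m-i}a_0\,da_1\cdots da_{i-1}\,(a_i-\bar a_i)\,
     d\bar a_{i+1}\cdots d\bar a_m\ot d\w .
\end{multline*}
For $\alpha=\mathrm{id}$ this is the graded flip. For $A=k[x]$ and
$\bar x=qx$ it gives
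\[
  R(dx\ot x)=qx\ot dx,\qquad R(x\ot dx)=dx\ot x+(1-q)\,x\ot dx,\qquad
  R(dx\ot dx)=-q\,dx\ot dx .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
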